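\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gK}{\mathfrak{K}}

\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\begin{document}

\title{Constructive Matrix Field Theory\\ for Higher Order Interaction\\ and Arbitrary Propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider even matrix field theories whose interaction has arbitrarily high order and whose propagator is only assumed to be bounded as an operator. Using a new contour for the intermediate field, we show that at weak coupling such a theory is a \emph{convex combination of complex Gaussian theories}. We deduce that its free energy and cumulants are analytic and Borel-Le Roy summable, \emph{uniformly in the size $N$ of the matrices, in the volume and in the propagator}.
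\end{abstract}

\section{Introduction}

Constructive matrix theory looks for bounds on matrix integrals which hold at complex coupling and survive the limit $N\to\infty$. For quartic interactions they are supplied by the loop vertex expansion (LVE) of \cite{Riv07}. Three of its features are relevant here.

\begin{itemize}
\item It proves Borel summability of the free energy and of the cumulants uniformly in $N$ \cite{Riv07,GK}.

\item It tolerates a non-trivial propagator and many interaction terms, so it covers field theories with cutoff \cite{MR} and tensor models \cite{DGR}.

\item It owes both properties to an intermediate field with a \emph{positive} measure, on whose support the dressed propagator is \emph{bounded}.
\end{itemize}

Beyond order four, the known intermediate fields have oscillating measures, and they give domains of analyticity which shrink as $N$ grows \cite{LR}. Krajewski, Rivasseau and Sazonov \cite{KRS}, building on \cite{Riv17}, avoided this obstacle by a Fuss-Catalan change of variables. They proved that the free energy of the model $\Tr MM^\dagger+\lambda\Tr(MM^\dagger)^p$ is analytic in a domain independent of $N$. Hermitian and real symmetric matrices were treated in \cite{KRS2}, and cumulants in \cite{Riv23}.

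That change of variables acts on the eigenvalues of \emph{one} matrix, and it needs a propagator proportional to the identity. The extension to field theories and to tensor models was proposed in \cite{Riv17,KRS}, and to our knowledge it has not been carried out. For a fixed number of Hermitian matrices the $1/N$ expansion is known at real coupling, under a convexity assumption or with a cutoff \cite{GMS,MS}.

In this paper we treat any number of matrices, coupled through any Gaussian measure whose covariance is $O(1/N)$ in operator norm. We assume no decay, summability or symmetry of this covariance. The interactions are even coercive polynomials of any degree $2p$. Our main result, Theorem \ref{main}, gives analyticity and Borel-Le Roy summability of the free energy and of the cumulants in the enlarged pacman domain
\begin{equation}\label{pacman}
\cP(\epsilon,\eta):=\Big\{0<|\lambda|<\eta,\ |\arg\lambda|<(p+1)\frac\pi2-\epsilon\Big\}
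\end{equation}
of the Riemann surface of the logarithm. All constants are \emph{independent of $N$, of the volume and of the propagator}. The theorem covers lattice matrix field theories in any dimension, tensor models with cyclic interactions, and massless gradient theories. The latter are traditionally studied by the renormalization group even at $N=1$ \cite{GaK}. The proof rests on Theorem \ref{mixture}, which restores a positive intermediate field for interactions of every order.

The main difficulty is a mismatch of scales. At complex coupling, oscillations reduce the partition function by a factor $e^{-cN^2}$ per site, whereas a large eigenvalue only costs $e^{-cN}$. Large fields therefore cannot be discarded until the oscillations have been removed. We remove them by a contour deformation, one site at a time. The bounds passed from one site to the next are \emph{convex} constraints, and this is why nothing is lost as the volume grows.

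Several ingredients come from elsewhere. Imposing $w=MM^\dagger$ through a Lagrange multiplier is classical, see \cite{ACT} for a recent use, and so is the exchange of two Hermitian matrices for one complex matrix \cite{EPF}. Positive representations of complex measures go back to complex Langevin methods, see \cite{Wei}. Applying one-site operators in turn to a zero-free function is the strategy of Lieb and Sokal \cite{LS}. Our deformation is a complex and truncated version of the optimal drift of \cite{BD}, which was applied to real matrix models in \cite{Dab}.

\medskip

Section II defines the models and the intermediate field contour. Section III proves the mixture representation and the main theorem, assuming a bound for a single site. Section IV establishes that bound. Three appendices deal with Hermitian multi-matrix potentials, with spatial decay and with the topological expansion.

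\section{Effective Action}

We fix integers $p\ge2$ and $K\ge p$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms, and $\Re\xi:=(\xi+\xi^\dagger)/2$. The gradient of a holomorphic function of a matrix is defined by $df=\Tr(\nabla f\,d\xi)$.

Let $1\le n\le N$. The field $\phi$ ranges over a finite dimensional real vector space, and $\Lambda$ is a finite set of \emph{sites}. Each site $s$ carries a complex $n\times N$ matrix $M_s$ which is a real-linear function of $\phi$, and we put
\[
X_s:=M_sM_s^\dagger .
\]
The $M_s$ need not be linearly independent. The free action $S_0$ is a positive definite quadratic form in $\phi$, and our only assumption on it is
\begin{equation}\label{H1}
\sum_{s\in\Lambda}\Tr X_s\le K\,\Re S_0(\phi).
\end{equation}
It says that under $e^{-NS_0}$ the joint covariance of all the matrix entries has operator norm $O(K/N)$. We wrote $\Re S_0$ because the proofs also use complex quadratic forms with positive definite real part.

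A \emph{$K$-polynomial} is a sum of at most $K$ monomials $B_0XB_1\cdots XB_j$, with $1\le j\le K$ and with constant $n\times n$ matrices $\|B_i\|\le1$. The interaction at $s$ is $\Tr P_s(X_s)$, where $P_s$ is a $K$-polynomial of degree at most $p$. We assume that either $P_s=0$, or its part of degree $p$ satisfies
\begin{equation}\label{H2}
\Tr P_s^{\rm top}(X)\ge K^{-1}\Tr X^p\qquad\text{for all }X\ge0 .
\end{equation}
For $p=2$ we only require $\Tr P_s^{\rm top}(X)\ge0$. The partition function and free energy are
\begin{equation}\label{ZF}
Z(\lambda):=\frac{\int d\phi\;e^{-N[S_0+\lambda\sum_s\Tr P_s(X_s)]}}{\int d\phi\;e^{-NS_0}},
\qquad F(\lambda):=\frac{\log Z(\lambda)}{nN|\Lambda|}.
\end{equation}
Given sites $s_1,\dots,s_q$ and $K$-polynomials $Q_1,\dots,Q_q$, the rescaled cumulant is
\begin{equation}\label{cumul}
\gK(\lambda):=\frac{N^{q-1}}{n}\,\big\langle\Tr Q_1(X_{s_1});\dots;\Tr Q_q(X_{s_q})\big\rangle ,
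\end{equation}
where the semicolons denote the connected correlation. Here are some examples.

\begin{itemize}
\item One site with $S_0=\Tr X$ and $P=X^p$ is the model of \cite{KRS}. One may replace $S_0$ by $\sum E_{ab}|M_{ab}|^2$ with any $E_{ab}\ge1$, or restrict $M$ to be Hermitian or real.

\item A subset $\Lambda$ of $\mathbb Z^d$ with $S_0=\sum(-\Delta+1)_{ss'}\Tr M_sM_{s'}^\dagger$ gives a lattice matrix field theory. Several matrices per site, with any even coercive single trace potential, are also allowed (Appendix \ref{multi}).

\item Let $\Lambda$ be the edge set of a finite connected graph, let $M_s$ be the gradient along $s$ of a matrix field pinned at one vertex, and let $S_0=\sum\Tr X_s$. This is a massless theory, whose covariance is in general not summable.

\item Let $\phi$ be a tensor with $D$ indices of size $N_0$, let $S_0=|\phi|^2$, and let the $M_s$ be its flattenings of size $N_0^j\times N_0^{D-j}$, for some $j\le D/2$. Then $P_s=X^p$ gives the cyclic melonic ($j=1$) and necklace interactions, with all colors present together.
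\end{itemize}

\subsection{Intermediate Field through a Bent Contour}

We first isolate what is needed from a Boltzmann factor. An entire function $W$ of a complex $n\times n$ matrix is called \emph{$(L,\delta)$-admissible} if
\begin{itemize}
\item[(A1)] on the ball $\|X\|<L$ we have $W=e^{-Nv}$, with $v$ holomorphic, $v(0)=0$ and $\|\nabla v\|\le\delta$;
\item[(A2)] for $\|X\|<L$ and $X'\ge0$ we have $|W(X+X')|\le|W(X)|\,e^{\delta N(\Tr X'+\rk X')}$.
\end{itemize}
When admissible functions are multiplied, their parameters $\delta$ add up.

Let $R$ be a large numerical constant, to be fixed in Section IV. Choose a smooth odd function $\kappa$ with $\kappa(t)=t$ for $|t|\le R$, $0\le\kappa'\le1$ and $|\kappa|\le2R$. Put
\[
\sigma(t):=2\,\frac{t^2-\kappa(t)^2}{\kappa(t)} .
\]
This function is smooth and odd, and it vanishes on $[-R,R]$. Its positive and negative parts $\sigma_\pm\ge0$ are therefore smooth too.

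Let $\cE$ be the real space of block diagonal matrices $x=a\oplus b$, with $a$ and $b$ Hermitian of size $n$. On its complexification, with points $z=\alpha\oplus\beta$, we also use the coordinates
\[
\zeta=i\alpha-\beta,\qquad w=i\alpha+\beta,\qquad\text{so that}\quad\Tr\zeta w=-\Tr z^2 .
\]
The \emph{bent contour} is the map $x\mapsto\gamma(x)$ given by
\begin{equation}\label{contour}
\zeta=i\kappa(a)-\kappa(b)+i\sigma(a)+\sigma_-(b),\qquad w=i\kappa(a)+\kappa(b)+\sigma_+(b).
\end{equation}
For $\|x\|\le R$ we have $\gamma(x)=x$, which is the complex matrix contour $\zeta=-w^\dagger$. At large $x$, $\Re\zeta$ stays bounded below and $w$ stays at bounded distance from the positive cone. We measure large fields by
\[
r(x):=\#\{\text{eigenvalues of $x$ outside }[-R,R]\},\qquad\ell(x):=\Tr|\sigma(x)| .
\]

\begin{lemma}\label{geom}
There is a numerical constant $C_0$, independent of $R\ge1$, such that
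\[
\Re\Tr\gamma(x)^2\ge\Tr x^2+\frac R2\,\ell,\qquad\|\gamma(x)-x\|_1\le2\ell,\qquad\|D\gamma(x)-1\|_1\le C_0\,n\,(r+\ell).
\]
In the last bound the differential is extended to a complex-linear operator on the complexification of $\cE$.
\end{lemma}

\begin{proof}
From \eqref{contour}, $-\Re\Tr\zeta w=\Tr(\kappa^2+\kappa\sigma)(x)$. Now $\kappa^2+\kappa\sigma=t^2+\kappa\sigma/2$, and $|\kappa|\ge R$ wherever $\sigma\ne0$. This gives the first bound. The second follows from $|t-\kappa|\le|\sigma|/4$ and $\|\gamma(x)-\kappa(x)\|_1\le\ell$.

The operator $D\gamma-1$ is a fixed linear combination of blocks $Dh(a)$ and $Dh(b)$, where $h$ is one of $\kappa(t)-t$, $\sigma$, $\sigma_\pm$. In an eigenbasis of $a$, $Dh(a)$ multiplies the entry $(i,j)$ by the divided difference of $h$ at the eigenvalues $t_i,t_j$. This vanishes if both lie in $[-R,R]$. Otherwise it is at most $6\max(t_i^2,t_j^2)/R^2$, since $|h'(t)|\le6t^2/R^2$. We conclude by summing over $i,j$ and using $t^2/R^2\le4+|\sigma(t)|$.
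\end{proof}

Let $\bE$ be the expectation for the normalized Gaussian measure $e^{-N\Tr x^2}dx$ on $\cE$, and put
\begin{equation}\label{defI}
I(\Phi):=\bE\Big[e^{-N\Tr(\gamma(x)^2-x^2)}\,\Phi(\gamma(x))\det D\gamma(x)\Big]
={\rm const}\int_\gamma d\zeta\,dw\;e^{N\Tr\zeta w}\,\Phi(\zeta,w).
\end{equation}
We call $\Phi$ \emph{tame} if it is holomorphic near the set $\{\gamma(x)+U:\ x\in\cE,\ \|U\|\le1\}$ and is bounded on that set by a multiple of $e^{N(\|\zeta\|_1+\|w\|_1)}$. On that set $\|\zeta\|_1+\|w\|_1\le{\rm const}+\ell(x)$.

From now on $R\ge12+4C_0$. By Lemma \ref{geom}, for tame $\Phi$ the integrand then has Gaussian decay on all the translates $\gamma+U$. By Stokes' theorem the integral does not depend on $U$. Differentiating in $U$, we see that any partial derivative of $e^{N\Tr\zeta w}\Phi$ integrates to zero over $\gamma$.

\begin{theorem}\label{repr}
If $W$ is $(10R,1)$-admissible, then for every $X\ge0$
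\begin{equation}\label{eqrepr}
I(1)\,W(X)=I\big(e^{-N\Tr\zeta X}\,W(w)\big).
\end{equation}
\end{theorem}

\begin{proof}
The factor $e^{-N\Tr\zeta X}$ is bounded on the translates of $\gamma$, since $\Re\zeta$ is bounded below there. Write
\[
W(w)-W(X)=\sum_{i,j}(w-X)_{ij}W_{ij}(w),\qquad W_{ij}(w):=\int_0^1dt\;\partial_{ij}W\big(X+t(w-X)\big).
\]
The argument $X+t(w-X)$ is a positive matrix plus a matrix of norm at most $4R+2$. So $W_{ij}$ is tame, by (A2) and Cauchy's estimate. Each term $(w-X)_{ij}W_{ij}(w)\,e^{N\Tr\zeta(w-X)}$ is a derivative with respect to $\zeta_{ji}$ and integrates to zero. The right hand side of \eqref{eqrepr} is therefore $W(X)\,I(e^{-N\Tr\zeta X})$. Finally $\frac d{dt}I(e^{-tN\Tr\zeta X})=0$ for $t\ge0$, because the integrand is a derivative with respect to $w$ in the direction $X$.
\end{proof}

We shall see that $I(1)\ne0$. Thus \eqref{eqrepr} writes the interaction as a superposition of Gaussian factors. With an intermediate field $\xi_s$ proportional to $\zeta$ at each site, the action for $\phi$ becomes
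\begin{equation}\label{Sxi}
S_\xi:=S_0+\sum_s\Tr\xi_sX_s,\qquad\Re\xi_s>-\frac1{2K}.
\end{equation}
We write $\langle\cdot\rangle_\xi$ for the normalized complex Gaussian integral with weight $e^{-NS_\xi}$.

\begin{lemma}\label{gauss}
Let $S_0$ be a complex form satisfying \eqref{H1}. The covariances of the $\langle\cdot\rangle_\xi$, for $\xi$ as in \eqref{Sxi}, form a bounded set, and $\|\langle X_s\rangle_\xi\|\le2K$.
\end{lemma}

\begin{proof}
Choose coordinates in which $\Re S_0=|\phi|^2$. By \eqref{H1}, $S_\xi=\phi\cdot A\phi$ with $A$ complex symmetric and $\Re A\ge1/2$. The covariance $(2NA)^{-1}$ thus has norm at most $1/N$. For unit vectors $u,v$,
\[
v^\dagger X_su=\sum_{j=1}^N(v^\dagger M_s)_j\,\overline{(u^\dagger M_s)_j}.
\]
Each factor is a linear form in $\phi$ bounded by $\sqrt K|\phi|$, so its complex coefficient vector has norm at most $\sqrt{2K}$. Each of the $N$ terms therefore contributes at most $2K/N$.
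\end{proof}

\section{The Gaussian Mixture Representation}

We do not expand the determinant obtained by integrating over $\phi$. Instead we integrate the intermediate fields one after the other. Each step relies on the following bound, whose proof occupies Section IV.

\begin{lemma}\label{onesite}
There are numerical constants $R$, $R_1\ge10R$ and $C_1$ such that the following holds for all $1\le n\le N$. Let $W(w)$ be $(10R,1)$-admissible. Let $f(\zeta)$ be holomorphic and non-zero on the half-plane $\Re\zeta>-R_1$, with $\|\nabla\log f\|\le N$. Then
\begin{equation}\label{one1}
e^{-C_1nN}\le\Big|\frac{I(fW)}{f(0)}\Big|\le e^{C_1nN},
\end{equation}
and for every bounded holomorphic function $g(\zeta)$ on that half-plane
\begin{equation}\label{one2}
|I(gfW)|\le|I(fW)|\;\sup|g| .
\end{equation}
\end{lemma}

The constant in \eqref{one2} is exactly one, so this inequality can be iterated any number of times. We put
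\[
\rho:=\frac1{2KR_1},\qquad L:=\frac{10R}\rho .
\]
Let $\cG$ be the closure of the set of covariances in Lemma \ref{gauss}. It is compact. For $\Gamma\in\cG$ and a polynomial $O(\phi)$, let $\langle O\rangle_\Gamma$ be given by Wick's rule.

\begin{theorem}\label{mixture}
Let $S_0$ be a complex form satisfying \eqref{H1}, and let the $W_s$, $s\in\Lambda$, be $(L,\rho)$-admissible. For $A\subset\Lambda$ put $Z_A:=\int d\phi\,e^{-NS_0}\prod_{s\in A}W_s(X_s)$. Then $Z_A\ne0$ and
\begin{equation}\label{ratio}
\big|\log|Z_A/Z_{A'}|\big|\le2C_1\,nN\,|A\setminus A'|\qquad\text{for }A'\subset A .
\end{equation}
Moreover there is a \emph{probability} measure $\pi$ on $\cG$ such that for every polynomial $O$
\begin{equation}\label{mix}
\frac1{Z_\Lambda}\int d\phi\;O(\phi)\,e^{-NS_0}\prod_{s\in\Lambda}W_s(X_s)=\int_\cG d\pi(\Gamma)\,\langle O\rangle_\Gamma .
\end{equation}
\end{theorem}

\begin{proof}
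Number the sites from $1$ to $|\Lambda|$ in any order. For $\xi=(\xi_s)_{s>l}$ with $\Re\xi_s>-1/2K$, put
\[
[O]_{l,\xi}:=\int d\phi\;O\,e^{-NS_0}\prod_{s\le l}W_s(X_s)\prod_{s>l}e^{-N\Tr\xi_sX_s}.
\]
By (A2), $|W_s(X_s)|\le e^{\rho N(\Tr X_s+n)}$. Since $\rho K<1/4$, these integrals converge and are holomorphic in $\xi$. Let $B(O):=\max_\cG|\langle O\rangle_\Gamma|$. We prove by induction on $l$ that for all $\xi$ and $O$
\begin{equation}\label{ind}
[1]_{l,\xi}\ne0,\qquad|[O]_{l,\xi}|\le B(O)\,|[1]_{l,\xi}| .
\end{equation}
This is clear for $l=0$. Assume it for $l-1$, fix $\xi=(\xi_s)_{s>l}$, and define on $\Re\zeta>-R_1$
\[
f(\zeta):=[1]_{l-1,(\rho\zeta,\xi)},\qquad g(\zeta):=\frac{[O]_{l-1,(\rho\zeta,\xi)}}{f(\zeta)} .
\]
The induction hypothesis gives $f\ne0$ and $|g|\le B(O)$. Applied to the polynomials $v^\dagger X_lu$, and combined with Lemma \ref{gauss}, it also gives
\[
\|\nabla\log f\|=N\rho\,\Big\|\frac{[X_l]_{l-1,(\rho\zeta,\xi)}}{f(\zeta)}\Big\|\le2K\rho N\le N .
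\]
The function $W(w):=W_l(w/\rho)$ is $(10R,1)$-admissible. We apply Theorem \ref{repr} to it at the point $\rho X_l$ and integrate over $\phi$. Fubini's theorem applies because $\Re\zeta\ge-2R$ on $\gamma$, and we obtain
\[
I(1)\,[O]_{l,\xi}=I(gfW).
\]
Lemma \ref{onesite}, used also with $f=W=1$, now gives \eqref{ind} at step $l$. It also shows that $|[1]_{l,0}/[1]_{l-1,0}|$ lies between $e^{-2C_1nN}$ and $e^{2C_1nN}$. Since the order of the sites is arbitrary, \eqref{ratio} follows.

At $l=|\Lambda|$, \eqref{ind} says that the left hand side of \eqref{mix} is a linear form of norm at most one on the space of functions $\Gamma\mapsto\langle O\rangle_\Gamma$. By the Hahn-Banach and Riesz theorems it is given by a complex measure on $\cG$ of total variation at most one. This measure has total mass one, hence it is a probability.
\end{proof}

We return to the model \eqref{ZF}, with $S_0$ real, and state the central theorem of the paper.

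\begin{theorem}\label{main}
For any $0<\epsilon<1$ and $q\ge1$ there are $\eta>0$ and $C<\infty$, \emph{depending only on $p$, $K$, $q$ and $\epsilon$}, such that the following holds for every model satisfying \eqref{H1} and \eqref{H2}. The partition function continues analytically to $\cP(\epsilon,\eta)$ and has no zero there. If $\cA$ is the free energy $F$ or a cumulant \eqref{cumul} of order $q$, then $\cA$ is analytic in that domain and
\begin{equation}\label{gevrey}
\frac1{k!}\,|\cA^{(k)}(\lambda)|\le C^{k+1}\Big(1+\frac kN\Big)^{(p-1)k},\qquad k\ge0 .
\end{equation}
In particular $\cA$ is the Borel-Le Roy sum of order $p-1$ of its perturbation series, uniformly in $n$, $N$, $\Lambda$ and $S_0$.
\end{theorem}

Let us spell out the last statement. By \eqref{gevrey} each $\cA^{(k)}/k!$ has a limit $\cA_k$ at the origin. Letting $\lambda\downarrow0$ identifies it with the usual sum of connected Feynman graphs. Taylor's formula along rays gives
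\begin{equation}\label{remainder}
\Big|\cA(\lambda)-\sum_{j<k}\cA_j\lambda^j\Big|\le C^{k+1}\Big(1+\frac kN\Big)^{(p-1)k}|\lambda|^k\le\tilde C^{k+1}\,[(p-1)k]!\;|\lambda|^k
\end{equation}
in a sector of half-opening larger than $(p-1)\pi/2$. These are the hypotheses of the Nevanlinna-Sokal theorem in its Le Roy form \cite{Sok,LR}. It states that $\mathcal B(t):=\sum\cA_kt^k/[(p-1)k]!$ converges near zero and continues along the positive axis, and that $\cA(\lambda)=\int_0^\infty du\,e^{-u}\,\mathcal B(\lambda u^{p-1})$ for small $\lambda>0$.

In particular $\cA$ is determined by its coefficients. Together with Montel's theorem this shows that, at fixed $p$ and $K$, \emph{any limit in $N$ or in the volume which exists order by order exists in all of $\cP(\epsilon,\eta)$}. The bound \eqref{remainder} also shows that the series behaves like a convergent one up to order $N$, and that optimal truncation leaves an error $O(e^{-cN|\lambda|^{-1/(p-1)}})$.

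\subsection{Derivatives in the Coupling Constant}\label{secder}

We now deduce Theorem \ref{main} from Theorem \ref{mixture}. In this subsection $c$ and $C$ are positive constants depending only on $p,K,q,\epsilon$ and $\delta$. We write $E_m(y):=\sum_{j\le m}y^j/j!$.

\begin{lemma}\label{adm}
For any $\delta>0$ there is $c>0$ such that the following functions are $(L,\delta)$-admissible:
\begin{itemize}
\item[(a)] $e^{-N\lambda\Tr P_s(X)}$, for $|\lambda|\le c$ and $|\arg\lambda|\le\pi/2-\epsilon$;
\item[(b)] $\det(1+tQ(X))^N$, for any $K$-polynomial $Q$ and any complex $|t|\le c$;
\item[(c)] $\det E_m(-tNP_s(X))$, for $m\ge N$ and any complex $|t|\le c\,(N/m)^{p-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition (A1) holds because $\|\nabla\Tr P_s\|\le C$ on the ball. For (A2), let $x_i$ be the non-zero eigenvalues of $X'\ge0$. We expand $\Tr P_s(X+X')-\Tr P_s(X)$ into monomials. By H\"older's inequality, a monomial with $j$ factors $X'$ has trace at most $C\sum x_i^j$ in modulus. Those with $j=p$ add up to $\Tr P_s^{\rm top}(X')$. By \eqref{H2},
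\[
\Re\lambda\big[\Tr P_s(X+X')-\Tr P_s(X)\big]\ge|\lambda|\sum_i\Big(\frac{\sin\epsilon}K\,x_i^p-C\sum_{j=1}^{p-1}x_i^j\Big)\ge-C|\lambda|\rk X' .
\]
For $p=2$ under the weaker hypothesis, the lower bound is $-C|\lambda|\Tr X'$ instead. In both cases (A2) follows.

(b) Let $Q$ have degree at most $j\le K$, and let $D:=\det(1+tQ)$ with $t$ so small that $\|tQ\|\le1/2$ on the ball. Clearly $\|\nabla\log D\|\le C|t|$ there. Let $\tau_i$ be the singular values of $Q(X+X')-Q(X)$. By Weyl's inequality and $\log(1+y)\le jy^{1/j}$,
\[
\log\Big|\frac{D(X+X')}{D(X)}\Big|\le\sum_i\log(1+2|t|\tau_i)\le C|t|^{1/j}\sum_i\tau_i^{1/j}.
\]
The sum of the $1/j$-th powers of the singular values is subadditive (Rotfel'd's inequality). For a product of matrices it is at most the same sum formed with the products of their ordered singular values (Horn's inequality); see \cite{Bha} for both. A monomial with $h\ge1$ factors $X'$ thus contributes at most $L\sum_ix_i^{h/j}\le L(\Tr X'+\rk X')$. Hence
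\begin{equation}\label{detbound}
|D(X+X')|\le|D(X)|\,\exp\big\{C|t|^{1/j}(\Tr X'+\rk X')\big\},
\end{equation}
which proves (b).

(c) For $|y|\le m/10$ we have $|e^{-y}E_m(y)-1|\le2e^{m/10}(e/10)^{m+1}<1$, so the zeros of $E_m$ have modulus larger than $m/10$. Therefore
\[
\det E_m(-tNP_s)=\prod_{i=1}^m\det(1+t_iP_s),\qquad|t_i|\le10|t|N/m .
\]
The logarithmic gradients add up to at most $C|t|N$. The coefficients in \eqref{detbound}, taken with $j=p$, add up to at most $CN\big(|t|(m/N)^{p-1}\big)^{1/p}$. Both are below $\delta N$ when $c$ is small.
\end{proof}

By (a), the representation \eqref{mix} holds for the model \eqref{ZF} at small $\lambda$ with $|\arg\lambda|\le\pi/2-\epsilon$.

\begin{lemma}\label{halfplane}
The conclusions $Z\ne0$ and \eqref{gevrey} hold in a sector $0<|\lambda|<\eta$, $|\arg\lambda|<\pi/2-\epsilon$, for every \emph{complex} $S_0$ satisfying \eqref{H1}.
\end{lemma}

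\begin{proof}
Fix $\lambda$ and $k$, and put $m:=\max(k,N)$ and $\delta:=\rho/(q+2)$. Consider the weights
\[
W_s:=e^{-N\lambda\Tr P_s}\,\det E_m(-tNP_s)\prod_{i:\,s_i=s}\det(1+t_iQ_i)^N .
\]
By Lemma \ref{adm} they are $(L,\rho)$-admissible on the polydisc $|t|\le c(N/m)^{p-1}$, $|t_i|\le c$. Their partition function $\mathcal Z(t,t_1,\dots,t_q)$ is a polynomial, and by Theorem \ref{mixture} it has no zero on that polydisc. By \eqref{ratio}, the holomorphic functions
\[
h_0:=\log\frac{\mathcal Z(t,0)}{\mathcal Z(0,0)},\qquad h_1:=\log\frac{\mathcal Z(t,t_1,\dots,t_q)}{\mathcal Z(t,0)}
\]
satisfy $|\Re h_0|\le4C_1nN|\Lambda|$ and $|\Re h_1|\le4C_1nNq$. For the second bound we compare numerator and denominator with the integral in which the sites $s_1,\dots,s_q$ carry no weight.

On a polydisc, a non-constant Taylor coefficient of a holomorphic function $h$, multiplied by the corresponding powers of the radii, is twice a Fourier coefficient of $\Re h$. It is therefore at most $2\sup|\Re h|$. Now
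\[
\det E_m(-tNP_s)=e^{-tN\Tr P_s}+O(t^{m+1}),\qquad\det(1+t_iQ_i)^N=1+t_iN\Tr Q_i+O(t_i^2).
\]
Hence for $k\ge1$ the coefficient of $t^k$ in $h_0$ is $nN|\Lambda|F^{(k)}(\lambda)/k!$, and for $k\ge0$ the coefficient of $t^kt_1\cdots t_q$ in $h_1$ is $nN\gK^{(k)}(\lambda)/k!$. Since $m/N\le1+k/N$, this gives \eqref{gevrey}. The bound on $F$ itself follows by integrating $F'$ from the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\epsilon':=\epsilon/(p+1)$. In \eqref{ZF} and \eqref{cumul} replace $S_0$ by $\tau S_0$ and every $X_s$ by $\tau X_s$, where $|\tau|$ is close to one and
\begin{equation}\label{rot}
|\arg\tau|<\frac\pi2-\epsilon',\qquad|\arg\lambda+p\arg\tau|<\frac\pi2-\epsilon' .
\end{equation}
For small $|\lambda|$ the normalized integrals are holomorphic in $(\tau,\lambda)$. Rescaling $\phi$ shows that they do not depend on $|\tau|$, so they are locally constant in $\tau$. For given $\lambda$ the values of $\arg\tau$ allowed by \eqref{rot} form an interval, which is non-empty when $|\arg\lambda|<(p+1)\pi/2-\epsilon$. These integrals therefore define the analytic continuation to $\cP(\epsilon,\eta)$.

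Take $|\tau|=1$. The form $\tau S_0$ satisfies \eqref{H1} with $K$ replaced by any integer above $K/\sin\epsilon'$. Moreover $\tau^{-p}P_s(\tau X)$ is a $K$-polynomial with the same top part as $P_s$. Lemma \ref{halfplane} applies with coupling $\lambda\tau^p$ and angle $\epsilon'$, and it gives the theorem.
\end{proof}

\section{One-Site Bound}

This section proves Lemma \ref{onesite}. The letter $C$ now stands for numerical constants, independent of $R$. We write $\Phi:=f(\zeta)W(w)$. Both $\Phi$ and $g\Phi$ are tame.

For $\|z\|<5R$ we have $\|\zeta\|,\|w\|<10R$, so that $\Phi=e^{N\psi}$ there, with $\|\nabla\psi\|\le2$ for the gradient in $z$. For $\|z\|\le3R$, Cauchy's estimate bounds the Hessian of $\psi$ by $1/R$ as a map from operator norm to operator norm. The Hessian is symmetric for the trace pairing, so the same bound holds for the trace norm. By interpolation it holds for the Hilbert-Schmidt norm as well. Hence
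\begin{equation}\label{lip}
\nabla\psi\ \text{ is $\tfrac1R$-Lipschitz on }\{\|z\|\le3R\},\ \text{ for both }\|\cdot\|\text{ and }\|\cdot\|_2 .
\end{equation}

\subsection{Contour Deformation}

Let $J$ be a large integer, which may depend on $n$ and $N$. We write the Gaussian variable as $x=y_1+\dots+y_J$, where the $y_j\in\cE$ are independent with density proportional to $e^{-NJ\Tr y_j^2}$. Let $\bE_j$ be the conditional expectation given $y_1,\dots,y_j$.

\begin{lemma}\label{drift}
There are functions $u_j(y_1,\dots,y_{j-1})$, with values in the complexification of $\cE$, such that
\begin{equation}\label{fixed}
2u_j=\bE_{j-1}G,\qquad G:=\nabla\psi\big(\kappa(x)+U\big),\qquad U:=\frac1J\sum_{j=1}^Ju_j .
\end{equation}
They satisfy $\|u_j\|\le1$ and $\|u_j(y)-u_j(y')\|_2\le\frac14\sum_i\|y_i-y_i'\|_2$.
\end{lemma}

\begin{proof}
The families obeying the last two bounds form a complete metric space for the distance $\max_j\sup_y\|u_j-u_j'\|$. For such a family $\|\kappa(x)+U\|\le3R$. The map $x\mapsto\kappa(x)$ is $1$-Lipschitz for $\|\cdot\|_2$, so by \eqref{lip} $G$ has Lipschitz constant at most $5/(4R)$. Conditional expectations increase neither sup norms nor Lipschitz constants. Thus $u\mapsto(\frac12\bE_{j-1}G)_j$ maps the space into itself, and by \eqref{lip} it is a contraction.
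\end{proof}

Consider the integral of the holomorphic form
\[
e^{-NJ\sum_j\Tr z_j^2}\;(g\Phi)\Big(\sum_jz_j\Big)\prod_jdz_j ,
\]
with the normalization of the Gaussian measure of $y$, over the contours
\begin{equation}\label{homotopy}
z_j=y_j+\frac1J\big(t\,u_j+\gamma(x)-x\big),\qquad0\le t\le1 .
\end{equation}
On them $\sum z_j=\gamma(x)+tU$, and
\[
J\sum_j\Tr z_j^2=J\sum_j\Tr\Big(y_j+\frac{tu_j}J\Big)^2+\Tr\big[(\gamma(x)+tU)^2-(x+tU)^2\big].
\]
By Lemma \ref{geom} and tameness, the coefficient of the form has Gaussian decay in $y$, uniformly in $t$. The maps \eqref{homotopy} are locally Lipschitz, with polynomially bounded derivatives. By Stokes' theorem the integral is independent of $t$.

At $t=0$ the Jacobian is $\det D\gamma(x)$, and the integral is $I(g\Phi)$. Evaluating it at $t=1$ we find
\begin{equation}\label{deformed}
I(g\Phi)=\bE\big[e^{\Theta}\,\Xi\;g(\gamma(x)+U)\big],
\end{equation}
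where
\begin{align}
\Theta&:=N\psi\big(\kappa(x)+U\big)-2N\sum_j\Tr u_jy_j-\frac NJ\sum_j\Tr u_j^2,\label{Theta}\\
\Xi&:=e^{-N\Tr[(\gamma(x)+U)^2-(x+U)^2]}\;\frac{\Phi(\gamma(x)+U)}{\Phi(\kappa(x)+U)}\;\det\frac{\partial z}{\partial y}.\label{Xi}
\end{align}
Neither $\Theta$ nor $\Xi$ depends on $g$. We shall show that $\Xi$ is nearly one and that $\Theta$ is nearly constant.

\subsection{Large Field Bound}

\begin{lemma}\label{large}
Almost surely $|\Xi|\le e^{CNr-\ell}$, and $\Xi=1$ when $r=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{geom}, the first factor in \eqref{Xi} has modulus at most $e^{-N(R/2-4)\ell}$.

Going from $\kappa(x)+U$ to $\gamma(x)+U$ adds $i\sigma(a)+\sigma_-(b)$ to $\zeta$, along a segment which stays in the half-plane. It adds $\sigma_+(b)\ge0$ to $w$. By the gradient bound on $f$ and by (A2), the second factor is at most $e^{N(\ell+r)}$.

For the third factor write $\partial z/\partial y=1+A+B$, with blocks $A_{ji}=J^{-1}\partial u_j/\partial y_i$ and $B_{ji}=J^{-1}(D\gamma(x)-1)$. The matrix $A$ is strictly block triangular, so $\det(1+A)=1$. By Lemma \ref{drift} and the Cauchy-Schwarz inequality, $A$ has norm at most $1/4$ on real vectors, hence at most $1/2$ on complex ones. The matrix $B$ is the tensor product of $D\gamma-1$ with an orthogonal projection of rank one. Therefore
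\[
|\det(1+A+B)|=|\det(1+(1+A)^{-1}B)|\le e^{2\|B\|_1}\le e^{2C_0N(r+\ell)} .
\]
The bound follows, since $R\ge12+4C_0$. When $r=0$ we have $\gamma(x)=\kappa(x)=x$ and $B=0$, so all three factors equal one.
\end{proof}

\begin{lemma}\label{tail}
For large $R$ and all $k\ge1$ we have ${\rm Prob}(r\ge k)\le e^{-NR^2k/4}$. Hence, for fixed $C$, $\bE[e^{CNr}\,{\bf1}_{r\ge1}]\to0$ as $R\to\infty$, uniformly in $1\le n\le N$.
\end{lemma}

\begin{proof}
The blocks of $x$ are GUE matrices, so $\bE\|x\|\le C\sqrt{n/N}\le C$. The set $\{\|x\|\le R/2\}$ thus has probability at least $1/2$ for large $R$. If $r(x)\ge k$, the Hilbert-Schmidt distance from $x$ to this set is at least $R\sqrt k/2$. By Gaussian concentration \cite{Led}, the distance exceeds $d$ with probability at most $e^{-Nd^2}$.
\end{proof}

Below, $o(1)$ denotes a quantity which can be made arbitrarily small by taking $R$ large, independently of $n,N,f,W$, and then $J$ large.

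\subsection{Martingale Bound}

\begin{lemma}\label{mart}
With $D:=\Theta-\bE\Theta$ we have $\bE|e^D-1|^2=o(1)$.
\end{lemma}

\begin{proof}
Write $D=\sum_j\Delta_j$ with $\Delta_j:=\bE_j\Theta-\bE_{j-1}\Theta$. Let $\partial$ be the derivative with respect to $y_j$ in a direction $v\in\cE$. Almost everywhere
\[
\frac1N\,\partial\Theta=\Tr\big(G\,D\kappa(x)v\big)-2\Tr u_jv+\sum_{i>j}\Tr\Big[\partial u_i\Big(\frac{G-2u_i}J-2y_i\Big)\Big].
\]
The bounded matrix $\partial u_i$ depends only on $y_1,\dots,y_{i-1}$. By \eqref{fixed}, the term of index $i$ in the last sum is annihilated by $\bE_{i-1}$, hence by $\bE_j$. This cancellation is the purpose of the deformation. Since $D\kappa(x)$ is symmetric, we are left with
\begin{equation}\label{grad}
\nabla_{y_j}\Delta_j=N\big(\mu_j+\bE_jG-\bE_{j-1}G\big),\qquad\mu_j:=\bE_j\big[(D\kappa(x)-1)G\big].
\end{equation}

In an eigenbasis of $x$, the operator $D\kappa(x)-1$ multiplies each entry by a number of modulus at most one. That number vanishes outside the $r$ rows and $r$ columns of the large eigenvalues. As $\|G\|\le2$, we get $\|\mu_j\|_2^2\le8\,\bE_jr$. Next, $\bE_jG$ is $1$-Lipschitz in $y_j$, so that
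\[
\bE_{j-1}\|\bE_jG-\bE_{j-1}G\|_2^2\le\bE\|y_j\|_2^2=\frac{n^2}{NJ}.
\]

We use the Maurey-Pisier inequality \cite{Pis}. For a Gaussian vector with covariance $\nu$ times the identity and a real Lipschitz function $h$ with mean zero, it reads $\bE e^h\le\bE\exp(\pi^2\nu|\nabla h|^2/8)$. We apply it in the variable $y_j$, with $\nu=1/(2NJ)$, to $h=2\Re(\theta\Delta_j)$, where $\theta\in\mathbb C$ and $|\theta|\le4$. By \eqref{grad} the exponent on the right is at most $CnN/J$, which is below one for large $J$. Using $e^t\le1+2t$ on $[0,1]$ we obtain
\[
\bE_{j-1}\,e^{2\Re\theta\Delta_j}\le e^{a_j},\qquad a_j:=\frac{CN}J\,\bE_{j-1}r+\frac{Cn^2}{J^2}.
\]
Since $a_j$ depends only on $y_1,\dots,y_{j-1}$, it follows that $\bE\exp(2\Re\theta D-\sum a_j)\le1$. By the Cauchy-Schwarz and Jensen inequalities and Lemma \ref{tail},
\[
\bE\,e^{\Re\theta D}\le\big(\bE\,e^{\sum a_j}\big)^{1/2}\le\big(e^{Cn^2/J}\,\bE\,e^{CNr}\big)^{1/2}\le1+o(1).
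\]
We take $\theta=\pm4$ and $\theta=\pm4i$, and conclude with
\[
|e^D-1|^2\le2\,|e^{\Re D}-1|^2+2\,(\Im D)^2\le2\big(\cosh(4\Re D)+\cosh(4\Im D)-2\big).\qedhere
\]
\end{proof}

\subsection{Positivity}

Put $\omega:=e^D\,\Xi$. Lemmas \ref{large}, \ref{tail} and \ref{mart} and the Cauchy-Schwarz inequality give $\bE|\omega-1|=o(1)$ and $\bE[|\omega|e^\ell]\le1+o(1)$. We fix the numerical constant $R$, and then $J$, so that
\begin{equation}\label{omega}
\bE|\omega-1|\le\tfrac12,\qquad\bE\big[|\omega|\,e^\ell\big]\le2 .
\end{equation}
By \eqref{deformed}, $I(\Phi)=e^{\bE\Theta}\,\bE\omega$. The second term of \eqref{Theta} has mean zero, and the other two give $|\bE\Theta-N\psi(0)|\le CRnN$. Since $e^{N\psi(0)}=f(0)$, this proves \eqref{one1}.

The weight $\omega$ is only approximately positive. The Schwarz lemma turns this into the exact inequality \eqref{one2}. Assume $\sup|g|\le1$. The Cayley transform $c:=\zeta(2R_1+\zeta)^{-1}$ maps the half-plane onto the unit ball, because
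\[
1-c^\dagger c=(2R_1+\zeta^\dagger)^{-1}\big(4R_1^2+4R_1\Re\zeta\big)(2R_1+\zeta)^{-1}.
\]
At the point $\gamma(x)+U$ we have $\Re\zeta\ge-R_1/2$ and $\|\zeta\|\le6R+\ell$. With $\tau:=\|\zeta\|/R_1$ this gives $\|c\|\le\tau$ and $1-\|c\|^2\ge2(2+\tau)^{-2}$. The Schwarz-Pick inequality on the disc through $0$ and $c$ yields
\[
|g(\zeta)-g(0)|\le\big(1-|g(0)|^2\big)\frac{\|c\|}{1-\|c\|}\le2\big(1-|g(0)|\big)\,\tau(2+\tau)^2\le\frac{CR}{R_1}\big(1-|g(0)|\big)\,e^\ell .
\]
By \eqref{deformed} and \eqref{omega},
\[
\Big|\frac{I(g\Phi)}{I(\Phi)}-g(0)\Big|=\Big|\frac{\bE[\omega\,(g(\zeta)-g(0))]}{\bE\omega}\Big|\le\frac{4CR}{R_1}\big(1-|g(0)|\big).
\]
Nothing before this paragraph depends on the choice of $R_1\ge10R$. We take $R_1\ge4CR$ and obtain $|I(g\Phi)/I(\Phi)|\le1$. This proves Lemma \ref{onesite}, and with it Theorems \ref{mixture} and \ref{main}. \qed

\section{Discussion and Conclusion}

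Interactions of high order do admit a positive intermediate field, provided it may range over a matrix half-plane and its law may depend on the whole theory. Any convex constraint obeyed by the moments of all the Gaussian theories \eqref{Sxi} then holds for the interacting one. The propagator enters only through Lemma \ref{gauss}, which is why its decay plays no role. Unlike the LVE, the method does not express the free energy as an explicit sum over trees.

Under the sole assumption \eqref{H1}, the interaction has to be even. Take $n=N=1$, $\phi\in\mathbb R^\nu$, $S_0=|\phi|^2$, $M_s=\phi_s$ and one more site $M_0=\nu^{-1/2}\sum\phi_s$. Consider the interaction $M_0^4+\sum(\phi_s^4+\phi_s)$. The graphs with four linear vertices attached to $M_0^4$ contribute a term of size $\nu^2\lambda^5$ to $\log Z$, and all graphs of that order have the same sign. So the fifth coefficient of $F$ is unbounded in the volume.

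We have not addressed renormalization. Our bounds allow an infinite volume and a massless propagator, but they are not uniform when an ultraviolet cutoff is removed and counterterms diverge. Combining Lemma \ref{onesite} with a multiscale analysis is the natural next problem.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Hermitian Multi-Matrix Potentials}\label{multi}

Let a site carry $\nu$ Hermitian matrices $H_1,\dots,H_\nu$ of size $N_0$, with interaction $\Tr V(H)$. Here $V$ is an even non-commutative polynomial of degree $2p$ without constant term. We assume that
\begin{equation}\label{coercive}
\Tr V^{\rm top}(H)\ge c\sum_a\Tr H_a^{2p}
\end{equation}
for Hermitian matrices of all sizes, with $c>0$. For $p=2$ we allow $c=0$, which includes the Yang-Mills potential $-\sum\Tr[H_a,H_b]^2$. Let us check that this fits into Section II.

Take $n=N=\nu N_0$. Let $M$ have the $H_a$ stacked in its first block column, and zeros elsewhere. The blocks of $X$ are then $X_{ab}=H_aH_b$. We replace each term $\Tr H_{a_1}\cdots H_{a_{2j}}$ of the interaction by the equal quantity
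\[
\tfrac12\Tr\big(X_{a_1a_2}\cdots X_{a_{2j-1}a_{2j}}\big)+\tfrac12\Tr\big(X_{a_2a_3}\cdots X_{a_{2j}a_1}\big).
\]
Blocks are extracted by constant matrices of norm one. This therefore defines $\Tr P(X)$ for a $K$-polynomial $P$, with $K$ independent of $N_0$.

A general $X\ge0$ has blocks $Y_aY_b^\dagger$, with $Y_a$ of size $N_0\times N$. Introduce the Hermitian matrices $\hat H_a:=\left(\begin{smallmatrix}0&Y_a\\Y_a^\dagger&0\end{smallmatrix}\right)$. By \eqref{coercive} and convexity,
\[
\Tr P^{\rm top}(X)=\tfrac12\Tr V^{\rm top}(\hat H)\ge c\sum_a\Tr(Y_a^\dagger Y_a)^p\ge c\,\nu^{1-p}\Tr X^p ,
\]
which is \eqref{H2} for $K$ large enough. The factor $\nu$ between $N$ and $N_0$ only changes the constants. A matrix may belong to several sites, so the interaction can also couple neighboring lattice points. Complex matrices are covered by splitting them into Hermitian parts.

\section{Spatial Decay}

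Let $\Lambda$ be a box or a discrete torus in dimension $d$, and let $\phi=(\phi_s)_{s\in\Lambda}$. Assume that $M_s$ depends only on $\phi_s$, that $\Tr X_s\le|\phi_s|^2$, and that
\[
S_0=(2d+m^2)\sum_s|\phi_s|^2-\sum_{s\sim s'}\phi_s\cdot\phi_{s'},\qquad m>0,
\]
where the last sum runs over ordered pairs of neighbors. Let $T$ be the least number of edges of a connected subgraph containing $s_1,\dots,s_q$.

\begin{theorem}
There are $\eta,c,C>0$, depending only on $p,K,q,\epsilon,d$ and $m$, such that $|\gK(\lambda)|\le Ce^{-cT}$ in $\cP(\epsilon,\eta)$.
\end{theorem}

\begin{proof}
Let $S_0(z)$ be obtained by multiplying the hopping term by $z$, and choose $|\tau|=1$ as in \eqref{rot}. Let $\mathcal U$ be the set of complex $z$ at distance less than $m^2\sin\epsilon'/(4d)$ from $[0,1]$. For $z\in\mathcal U$ we have $\Re\tau S_0(z)\ge\frac12m^2\sin\epsilon'\,|\phi|^2$. By Lemma \ref{halfplane} the cumulant is holomorphic in $z\in\mathcal U$ and bounded by $C$.

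At $z=0$ the weight factorizes over the sites. The $k$-th derivative there is a sum of joint cumulants of the $q$ observables with $k$ hopping terms. These vanish unless the $k$ edges connect $s_1,\dots,s_q$, so $\gK$ has a zero of order at least $T$ at $z=0$. Let $\chi$ map $\mathcal U$ conformally onto the unit disc, with $\chi(0)=0$. The Schwarz lemma gives $|\gK|\le C|\chi(1)|^T$ at $z=1$.
\end{proof}

\section{Relationship with the Topological Expansion}

Consider a model built as in Appendix \ref{multi} from Hermitian matrices, whose size we now call $N$. Suppose that $S_0=\sum A_{ab}\Tr H_aH_b$, and that $A$ and the potentials do not depend on $N$. The coefficient $F_k$ is a sum over connected ribbon graphs with at most $pk$ edges, and a graph of genus $g$ carries the factor $N^{-2g}$ \cite{tH}. Hence $F_k=\pi_k(N^{-2})$ for a polynomial $\pi_k(y)=\sum_{g\le pk}\pi_{k,g}\,y^g$. The free energy of genus $g$ is $f_g(\lambda):=\sum_{k\ge1}\pi_{k,g}\lambda^k$.

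\begin{theorem}
There are $\eta$ and $C$, independent of $N$, of the volume and of the propagator, such that every $f_g$ converges for $|\lambda|<\eta$ and
\[
\Big|F(\lambda)-\sum_{g<h}\frac{f_g(\lambda)}{N^{2g}}\Big|\le C\,\frac{(2h)!}{N^{2h}}\qquad\text{for all }h\ge1\text{ and }\lambda\in\cP(\epsilon,\eta).
\]
\end{theorem}

\begin{proof}
We interpolate in $1/N$, in the spirit of the polynomial method of \cite{CGTH}. By \eqref{gevrey}, $|\pi_k|\le C^k$ at the nodes $y_i:=(k+i)^{-2}$, $0\le i\le pk$. These satisfy $|y_i-y_j|\ge2|i-j|/[(p+1)k]^3$. For complex $|y|\le k^{-2}$, Lagrange's formula gives
\[
|\pi_k(y)|\le C^k\sum_{i=0}^{pk}\frac{[(p+1)^3k]^{pk}}{i!\,(pk-i)!}\le\tilde C^k .
\]
By Cauchy's estimate $|\pi_{k,g}|\le\tilde C^kk^{2g}$, which proves the convergence of the $f_g$.

We now apply \eqref{remainder} at the order $k_0:=\lfloor N/2\rfloor+1$. The difference to be bounded consists of three parts: the terms with $k<k_0$ and $g\ge h$, the terms with $k\ge k_0$ and $g<h$, and the Taylor remainder. In the first two, the order $k$ contributes at most $2(\tilde C|\lambda|)^k(2k/N)^{2h}$. The remainder is at most $(C|\lambda|)^{k_0}\le(C|\lambda|)^{k_0}(2k_0/N)^{2h}$. Since $(2k)^{2h}\le(2h)!\,e^{2k}$, the sum over $k$ gives the stated bound when $\eta$ is small.
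\end{proof}

\end{document}
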